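\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\Grad}{\nabla}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tP}{\mathbb{P}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\,{\rm d}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{Reduction of dissipative measure-valued solutions to the compressible Navier--Stokes system, and the multipolar limit}
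\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a measure-valued solution of the isentropic Navier--Stokes system that starts from a Dirac mass is a weak solution for all times, provided its energy inequality holds locally in space and its energy density lies in $L^{4/3}$. No classical solution is assumed to exist. Hence stable, consistent and locally dissipative approximations converge to weak solutions, whatever the form of their consistency errors. We also prove that multipolar flows converge to weak solutions as the higher order viscosities vanish, for $\gamma\ge 9/5$ in three dimensions and $\gamma>3/2$ in two. This second result assumes no bound beyond the energy inequality. For linear higher order stresses it proves a conjecture of Feireisl, Gwiazda, \'Swierczewska-Gwiazda and Wiedemann.
\end{abstract}

\section{Introduction}

DiPerna's method \cite{DiP} has two parts. One first shows that an approximation generates a measure-valued solution, and then that this measure is a Dirac mass. We study the second part for the isentropic Navier--Stokes system
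\begin{equation}\label{NS}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\tS(\Grad\vu),\qquad \vu|_{\partial\Omega}=0,
\end{aligned}
\end{equation}
in $Q=(0,T)\times\Omega$. Here $\Omega\subset R^N$, $N=2,3$, is a smooth bounded domain, and
\[
p(\vr)=\vr^\gamma,\qquad
\tS(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\tI\Big)+\eta\,\Div\vu\,\tI,\qquad \mu>0,\ \eta\ge0 .
\]
We assume $\gamma>3/2$ throughout and write $P=p/(\gamma-1)$.

Feireisl, Gwiazda, \'Swierczewska-Gwiazda and Wiedemann \cite{FGSW} introduced dissipative measure-valued solutions of \eqref{NS} and proved weak-strong uniqueness for them. This has become a basic tool in numerical analysis \cite{FLMS}. It reduces the measure only on the life span of a classical solution. It therefore gives no information for rough data, or after a singularity, and singularities do occur in compressible viscous flows \cite{MRRS}. Two questions are raised in \cite{FGSW}. The first, discussed there for smooth data, is whether genuinely measure-valued solutions are needed at all. The second is the conjecture, stated as an open problem in \cite[Section 5.2]{FGSW}, that the multipolar fluids of Ne\v cas and \v Silhav\'y \cite{NS} converge to weak solutions of \eqref{NS} for the pressures covered by Lions' theory.

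The theory of weak solutions, due to Lions \cite{L} for $\gamma\ge 3N/(N+2)$ and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>N/2$, does not answer these questions. Neither do its recent extensions to smaller exponents \cite{HPZ,Y}. These works use approximations that respect the renormalized continuity equation and the effective viscous flux identity, and the scheme of Karper \cite{K} was designed in the same spirit. General consistency errors respect neither. A higher order viscosity destroys the usual pressure estimate, because the test function is not regular enough. It also makes the flux identity nonlocal, with a kernel that varies on the very scale where the density may oscillate. The nonlocal terms treated by Bresch and Jabin \cite{BJ} are subject to a smallness condition, which is not available here.

Our first result, Theorem \ref{T1}, is a reduction theorem of DiPerna's type. If the energy inequality holds locally in space and the energy density belongs to $L^{4/3}(Q)$, then the mass of the fluid that carries oscillations never exceeds its initial value. In particular, Dirac data yield weak solutions. The data may be rough and may contain vacuum. The proof does not use the effective viscous flux, and Corollary \ref{C1} applies it to arbitrary consistent approximations. Theorem \ref{T3} shows that the reduction fails in the original class of \cite{FGSW}, even for bounded densities.

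Our second result, Theorem \ref{T2}, proves the multipolar conjecture for linear higher order stresses, with $\gamma\ge9/5$ if $N=3$ and $\gamma>3/2$ if $N=2$. The additional boundary conditions are arbitrary, and lower order nonlinear terms are allowed. This does not follow from Theorem \ref{T1}, since the multipolar pressure is only known to be bounded in $L^1$. We record the patterns formed by the pressure at the length scale of the higher order viscosity, and show that on average they can only lose energy. The range $3/2<\gamma<9/5$ in three dimensions is not covered. For fully nonlinear higher order stresses we obtain only the conditional statement of Remark \ref{R2}.

Several ideas are borrowed. The comparison of $\overline{\vr^\gamma}$ with $\vr^\gamma$ through an energy balance is due to Feireisl, Liao and M\'alek \cite{FLM}, for fluids with bounded divergence, and to Bresch and Burtea \cite{BB}, who used the root $(\overline{\vr^\gamma})^{1/\gamma}$ for the Stokes system without inertia. These are the closest earlier arguments known to us. The filtered energy of Section \ref{S3} is familiar in turbulence theory \cite{ED}. Young measures on patterns were introduced by Alberti and M\"uller \cite{AM}. Our use of a variance bound in Section \ref{S56} is a form of Feireisl's oscillation defect argument \cite{F}, see also \cite{Y}.

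\section{Locally dissipative measure-valued solutions}

We fix data $\vr_0\ge0$ and $\vm_0$, with $\vm_0=0$ where $\vr_0=0$, such that
\[
E_0=\frac{|\vm_0|^2}{2\vr_0}+P(\vr_0)\in L^1(\Omega).
\]
A \emph{weak solution} is a pair $\vr\ge0$, $\vu\in L^2(0,T;W^{1,2}_0)$ with $\vr|\vu|^2+P(\vr)\in L^\infty(0,T;L^1)$ that satisfies \eqref{NS} with these data, for test functions in $C^\infty_c([0,T)\times\Omega)$.

\subsection{Motivation: consistent approximations}\label{S21}

Given $\vr_n\ge0$ and $\vu_n$, put
\[
E_n=\tfrac12\vr_n|\vu_n|^2+P(\vr_n),\qquad \vc F_n=(E_n+p(\vr_n))\vu_n-\tS(\Grad\vu_n)\vu_n .
\]
Consider the following properties.
\begin{itemize}
\item {\bf Stability.} The sequence $E_n$ is bounded in $L^\infty(0,T;L^1)\cap L^{4/3}(Q)$, the sequence $\vu_n$ is bounded in $L^2(0,T;W^{1,2}_0)$, and the energy fluxes $\vc F_n$ are equi-integrable.
\item {\bf Consistency.} For all scalar $\phi$ and vector $\varphi$ in $C_c^\infty(\Omega)$, and for a.a.\ $\tau$,
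\begin{gather*}
\int_\Omega(\vr_n(\tau)-\vr_0)\phi-\int_0^\tau\!\!\int_\Omega\vr_n\vu_n\cdot\Grad\phi\to0,\\
\int_\Omega(\vr_n\vu_n(\tau)-\vm_0)\cdot\varphi-\int_0^\tau\!\!\int_\Omega\big[\vr_n\vu_n\otimes\vu_n+p(\vr_n)\tI-\tS(\Grad\vu_n)\big]:\Grad\varphi\to0 .
\end{gather*}
\item {\bf Local dissipation.} For every $\psi\in C_c^\infty([0,T)\times\Omega)$, $\psi\ge0$,
\[
\liminf_{n\to\infty}\int_Q\big[E_n\partial_t\psi+\vc F_n\cdot\Grad\psi-\psi\,\tS(\Grad\vu_n):\Grad\vu_n\big]+\int_\Omega E_0\psi(0)\ge0 .
\]
\end{itemize}
No rate and no structure is imposed on the errors.

Let a subsequence of $(\vr_n,\vu_n,\Grad\vu_n)$ generate a Young measure, with dummy variables $(s,\vc v,\tA)$ and mean $\langle\cdot\rangle$. Set
\[
\vr=\langle s\rangle,\quad \vu=\langle\vc v\rangle,\quad w=\langle|\vc v-\vu|^2\rangle^{1/2},\quad \varsigma=\langle|\tA-\Grad\vu|^2\rangle^{1/2}.
\]
Both $w$ and $\varsigma$ belong to $L^2(Q)$. If $w_K^2$ is the weak limit of $\min(|\vu_n-\vu|,K)^2$, then $|\Grad w_K^2|\le2w_K\varsigma$. Letting $K\to\infty$ gives $w\in L^2(0,T;W^{1,2})$.

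The momenta are bounded in $L^\infty(0,T;L^\sigma)$, where
\[
\sigma=\frac{2\gamma}{\gamma+1}>\frac65,
\]
and $L^\sigma(\Omega)$ is compactly embedded in $W^{-1,2}(\Omega)$. By consistency, $\vr_n$ and $\vr_n\vu_n$ converge strongly in $L^2(0,T;W^{-1,2})$. We pair them with $\vu_n$ and with $|\vu_n-\vu|$, and obtain
\[
\langle s\vc v\rangle=\vr\vu,\qquad \langle s|\vc v|^2\rangle=\vr|\vu|^2,\qquad \langle s|\vc v-\vu|\rangle=\vr\langle|\vc v-\vu|\rangle .
\]
The first two relations give $\langle s|\vc v-\vu|^2\rangle=0$, and the third then gives $\vr w=0$. Thus the velocity can oscillate only on the vacuum. Consequently the weak limit of $\vc F_n$ is
\[
\Big(\frac12\vr|\vu|^2+\langle P(s)+p(s)\rangle\Big)\vu-\tS(\Grad\vu)\vu+\vc j,\qquad
\vc j=-\langle\tS(\tA-\Grad\vu)(\vc v-\vu)\rangle ,
\]
and $|\vc j|\le c\,\varsigma w$.

\subsection{The class of solutions}

The following definition records these facts. It also leaves room for a concentration defect.

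\begin{Definition}\label{D1}
Let $\nu_{t,x}$ be a weakly measurable family of probability measures on $[0,\infty)\times R^N$, and let $\vr=\langle\nu;s\rangle$, $\vu=\langle\nu;\vc v\rangle$, $w=\langle\nu;|\vc v-\vu|^2\rangle^{1/2}$. We call $\nu$ a locally dissipative measure-valued solution, with data $(\vr_0,\vm_0)$ and initial defect $D_0\in L^1(\Omega)$, $D_0\ge0$, if there are measurable functions $e$, $\vc j$ and a symmetric matrix field $\tP$ with the following properties.
\begin{itemize}
\item {\bf Integrability.} $\vu\in L^2(0,T;W^{1,2}_0)$ and
\begin{equation}\label{int}
E=\tfrac12\vr|\vu|^2+e\in L^\infty(0,T;L^1(\Omega))\cap L^{4/3}(Q).
\end{equation}
\item {\bf Defects.} $w\in L^2(0,T;W^{1,2})$, $\vr w=0$, $|\vc j|\le\varsigma w$ for some $\varsigma\in L^2(Q)$, and
\[
\big|\tP-\langle\nu;p(s)\rangle\tI\big|\le c\,\big(e-\langle\nu;P(s)\rangle\big)\quad\mbox{for some } c>0.
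\]
\item {\bf Balance laws.} With $\tS=\tS(\Grad\vu)$,
\begin{equation}\label{bal}
\begin{gathered}
\partial_t\vr+\Div(\vr\vu)=0,\qquad \partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu+\tP-\tS)=0,\\
\partial_tE+\Div\big(E\vu+(\tP-\tS)\vu+\vc j\big)+\tS:\Grad\vu\le0,
\end{gathered}
\end{equation}
for test functions in $C_c^\infty([0,T)\times\Omega)$, with the initial values $\vr_0$, $\vm_0$, $E_0+D_0$.
\end{itemize}
\end{Definition}

By interpolation $E\in L^2(0,T;L^{6/5})$, so all terms in \eqref{bal} are integrable. Also $\vr\in L^{4\gamma/3}(Q)\subset L^2(Q)$. The total defect $D=e-P(\vr)$ satisfies
\begin{equation}\label{def}
D\ge0,\qquad |\tP-p(\vr)\tI|\le cD .
\end{equation}
Section \ref{S21} and the weak lower semicontinuity of the dissipation give the following.

\begin{Proposition}\label{P1}
A stable, consistent and locally dissipative sequence has a subsequence that generates a solution in the sense of Definition \ref{D1}, with $D_0=0$ and $e=\langle\nu;P(s)\rangle$.
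\end{Proposition}

\begin{Remark}
For $N=3$, the energy inequality and the usual pressure estimate bound the energy density in $L^{5/3-1/\gamma}(Q)$. For $N=2$ they bound it in $L^q(Q)$ for all $q<2-1/\gamma$. Thus \eqref{int} is the natural integrability when $\gamma\ge3$, $N=3$, or $\gamma>3/2$, $N=2$. For any $\gamma$ it follows from the energy bounds if the densities are bounded, as in \cite[Section 6]{FGSW}.
\end{Remark}

\section{Filtered internal energy}\label{S3}

We would like to subtract the kinetic energy balance from the last line of \eqref{bal}. That balance is not known to hold, and $\tP:\Grad\vu$ need not be integrable. We therefore subtract only the kinetic energy of a filtered flow.

Fix a radial kernel $\omega=\chi^{20}$ with $0\le\chi\in C_c^\infty(B_1)$ and $\int\omega=1$. Then
\begin{equation}\label{ker}
|\Grad\omega|\le c\,\omega^{19/20}\le c\,\omega^{5/6}.
\end{equation}
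Let $\omega_h=h^{-N}\omega(\cdot/h)$. For $\dist(x,\partial\Omega)>h$ we write $f_h=\omega_h*f$ (convolution in space) and
\[
\|f\|_{r,h}=\Big(\frac1{|B_h|}\int_{B_h(x)}|f(t,y)|^r\D y\Big)^{1/r}.
\]

\subsection{Balance law}

Where $\vr_h>0$, define
\[
\vc U=\frac{(\vr\vu)_h}{\vr_h},\qquad
e^h=E_h-\frac{|(\vr\vu)_h|^2}{2\vr_h}=\int\omega_h(x-y)\mathcal E(y)\D y,
\]
with $\mathcal E(y)=\frac12\vr(y)|\vu(y)-\vc U(x)|^2+e(y)$. Note that $e^h\ge(P(\vr))_h\ge P(\vr_h)$.

Let ${\rm d}_h=\partial_t+\vu_h\cdot\Grad$. If $\partial_tf+\Div(f\vu+\vc g)=0$, then
\[
{\rm d}_hf_h=\int\Grad\omega_h(x-y)\cdot\big[(\vu_h(x)-\vu(y))f(y)-\vc g(y)\big]\D y .
\]
The derivatives of $e^h$ with respect to $E_h$, $(\vr\vu)_h$ and $\vr_h$ are $1$, $-\vc U$ and $\frac12|\vc U|^2$. Hence \eqref{bal} yields
\begin{equation}\label{filt}
{\rm d}_h\vr_h=I_h,\qquad {\rm d}_he^h\le J_h,
\end{equation}
where
\begin{align*}
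I_h&=\int\Grad\omega_h(x-y)\cdot(\vu_h(x)-\vu)\,\vr\D y,\\
J_h&=\int\Grad\omega_h(x-y)\cdot\big[(\vu_h(x)-\vu)\mathcal E-(\tP-\tS)(\vu-\vc U(x))-\vc j\big]\D y-(\tS:\Grad\vu)_h .
\end{align*}
For fixed $x$, the functions $\vr_h$ and $(\vr\vu)_h$ are absolutely continuous in time. The function $E_h$ is the sum of an absolutely continuous and a nonincreasing function, with a possible downward jump at $t=0$. So the chain rule may be applied to \eqref{filt}, as an inequality, for any $C^1$ function of $(\vr_h,e^h)$ that is nondecreasing in $e^h$ and vanishes for small $\vr_h$.

\subsection{An integrable majorant}

The commutator $J_h$ lies outside the range of the DiPerna--Lions lemma. The main observation is that it is nevertheless controlled wherever $e^h$ is bounded. Let
\[
G_h=\big\|\,|\Grad\vu|+|\Grad w|+\varsigma\,\big\|_{2,h}.
\]

\begin{Lemma}\label{L1}
We have $|I_h|\le c\|\vr\|_{2,h}G_h$. On the set $\{\vr_h\ge1/M,\ e^h\le M\}$,
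\[
|J_h|\le c_M\big((E^{4/3})_h+G_h^2\big).
\]
Both majorants converge in $L^1(0,T;L^1_{\rm loc}(\Omega))$ as $h\to0$.
\end{Lemma}

\begin{proof}
The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{SP}
\|f-f_h(x)\|_{6,h}\le ch\|\Grad f\|_{2,h},
\end{equation}
and the bound on $I_h$ follows.

On the given set we have $(\vr^\gamma)_h\le c_M$. Since $\vr_h(\vc U-\vu_h)=\int\omega_h\vr(\vu-\vu_h(x))$ and $\vr_hw_h=\int\omega_h\vr(w_h(x)-w)$, H\"older's inequality and \eqref{SP} yield
\begin{equation}\label{Uw}
\|\vu-\vc U(x)\|_{6,h}\le c_MhG_h,\qquad \|w\|_{6,h}\le c_Mh\|\Grad w\|_{2,h}.
\end{equation}
Thus the terms of $J_h$ that contain $\tS$ or $\vc j$ are bounded by $c_MG_h^2$.

For the other terms we use $|\tP|\le c\,\mathcal E$, the bound \eqref{ker}, and H\"older's inequality with exponents $3,2,6$. They are at most
\[
c_M\Big(\int\omega_h\mathcal E\Big)^{1/3}\Big(\int\omega_h\mathcal E^{4/3}\Big)^{1/2}G_h .
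\]
The first integral equals $e^h\le M$. Finally $\mathcal E\le2E+\vr|\vc U|^2$, $|\vc U|^2\le2ME_h$ and $(\vr^{4/3})_h\le c_M$. So the second integral is at most $c_M(E^{4/3})_h$.
\end{proof}

\subsection{Pointwise limit}

\begin{Lemma}\label{L2}
Almost everywhere on $\{\vr>0\}$, as $h\to0$,
\[
e^h\to e,\qquad I_h\to-\vr\,\Div\vu,\qquad J_h\to-e\,\Div\vu-\tP:\Grad\vu .
\]
\end{Lemma}

\begin{proof}
We work at a spatial Lebesgue point of all the functions involved, each in its own Lebesgue space. Since $\omega$ is even, \eqref{SP} applied to $\vu(y)-\Grad\vu(x)y$ gives
\[
\|\vu-\vu_h(x)-\Grad\vu(x)(\cdot-x)\|_{6,h}=o(h).
\]
Moreover $\vr_h(\vc U-\vu_h)=\int\omega_h(\vr-\vr_h(x))(\vu-\vu_h(x))=o(h)$, so the same expansion holds with $\vc U$ in place of $\vu_h$. Both $\sqrt\vr\,\vu$ and $\sqrt\vr$ belong to $L^{8/3}(Q)$. Hence $\|\sqrt\vr(\vu-\vc U(x))\|_{8/3,h}\to0$, and $\|\mathcal E-e(x)\|_{4/3,h}\to0$.

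By \eqref{Uw}, the contribution of $\vc j$ is $O(\|\varsigma\|_{2,h}\|\Grad w\|_{2,h})$. It tends to zero because $\Grad w=0$ a.e.\ on $\{w=0\}$. Using $\int\partial_i\omega(z)z_j\D z=-\delta_{ij}$, we find $I_h\to-\vr\,\Div\vu$ and
\[
J_h\to-e\,\Div\vu-(\tP-\tS):\Grad\vu-\tS:\Grad\vu. \qedhere
\]
\end{proof}

\section{Reduction to weak solutions}

\subsection{Renormalized inequality for the defect}

Take $0\le\beta\in C_c^1(0,\infty)$ and a nondecreasing $f\in C^1(R)$ that vanishes at $0$ and equals $1$ for large arguments. We apply the chain rule to
\[
b(\vr_h,e^h),\qquad b(r,z)=\beta(r)f(z-P(r)).
\]
By \eqref{filt},
\[
\partial_tb+\Div(b\,\vu_h)\le b\,\Div\vu_h+\partial_rb\,I_h+\partial_zb\,J_h .
\]
The functions $b$, $\partial_rb$ and $\partial_zb$ are bounded, and $\partial_zb$ vanishes outside a set of the form considered in Lemma \ref{L1}. At almost every point where $\vr=0$, all three vanish for small $h$. Lemmas \ref{L1} and \ref{L2} therefore allow us to let $h\to0$.

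Since $\vr P'(\vr)=P(\vr)+p(\vr)$, the terms containing $f'$ converge to
\[
-\beta(\vr)f'(D)\big[D\,\Div\vu+(\tP-p(\vr)\tI):\Grad\vu\big].
\]
In view of \eqref{def}, we arrive at
\begin{equation}\label{ren}
\partial_t\big(\beta(\vr)f(D)\big)+\Div\big(\beta(\vr)f(D)\vu\big)\le c\,\big[\,|\beta(\vr)-\vr\beta'(\vr)|+\beta(\vr)Df'(D)\big]\,|\Grad\vu| .
\end{equation}
The initial value is $\beta(\vr_0)f(D_0)$, because the initial value of $e^h$ tends to $P(\vr_0)+D_0$ a.e.\ on $\{\vr_0>0\}$.

\subsection{Removal of the cut-off functions}

Let $\zeta_\ep\in C_c^\infty(\Omega;[0,1])$ vanish where $\dist(x,\partial\Omega)<2\ep$, equal one where $\dist(x,\partial\Omega)>3\ep$, and satisfy $|\Grad\zeta_\ep|\le c/\ep$. By Hardy's inequality,
\begin{equation}\label{Hardy}
\|\vu\cdot\Grad\zeta_\ep\|_{L^2(Q)}\le c\|\Grad\vu\|_{L^2(Q)},\qquad \|\vu\cdot\Grad\zeta_\ep\|_{L^1(Q)}\to0 .
\end{equation}
As $\beta f$ is bounded, we may thus integrate \eqref{ren} over $(0,\tau)\times\Omega$.

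Next choose $\beta(r)=r\chi_K(r)$, where $\chi_K\in C_c^1(0,\infty)$ takes values in $[0,1]$, equals one on $[1/K,K]$, and satisfies $r|\chi_K'(r)|\le c$. Then $|\beta-r\beta'|\le cr$, and this expression tends to zero pointwise as $K\to\infty$. Since $\vr|\Grad\vu|\in L^1(Q)$, we get
\[
\int_\Omega\vr f(D)(\tau)\le\int_\Omega\vr_0f(D_0)+c\int_Q\vr\,Df'(D)\,|\Grad\vu| .
\]
Finally, replace $f$ by $f(n\,\cdot)$ and let $n\to\infty$. The last integral vanishes by dominated convergence. This proves the first main result.

\begin{Theorem}\label{T1}
Let $N=2,3$ and $\gamma>3/2$. Every locally dissipative measure-valued solution satisfies
\[
\int_{\{D(\tau)>0\}}\vr(\tau)\D x\le\int_{\{D_0>0\}}\vr_0\D x\qquad\mbox{for a.a. }\tau\in(0,T).
\]
In particular, if $D_0=0$, then
\[
\nu_{t,x}=\delta_{(\vr(t,x),\vu(t,x))},\qquad e=P(\vr),\qquad \tP=p(\vr)\tI\qquad\mbox{a.e. on }\{\vr>0\}.
\]
If in addition $e=0$ on $\{\vr=0\}$, which is automatic when $e=\langle\nu;P(s)\rangle$, then $(\vr,\vu)$ is a weak solution of \eqref{NS}.
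\end{Theorem}

Here we used the strict convexity of $P$ and the relation $\vr w=0$. On the vacuum, the density marginal of $\nu$ is necessarily $\delta_0$. Together with Proposition \ref{P1}, the theorem gives a convergence principle that makes no reference to smooth solutions.

\begin{Corollary}\label{C1}
A stable, consistent and locally dissipative sequence has a subsequence such that $\vr_n\to\vr$ in $L^\gamma(Q)$ and $\vr_n\vu_n\to\vr\vu$ in $L^1(Q)$, where $(\vr,\vu)$ is a weak solution of \eqref{NS}.
\end{Corollary}

\begin{Remark}\label{R2}
Suppose that the viscous term in the weak form of the momentum equation is augmented by $\sum_{j=2}^k\ell^{j-1}\int\mathbb T_j:\Grad^j\varphi$. The stresses $\mathbb T_j$ may depend on the solution in any way, subject to
\[
\sum_j\ell^{j-1}\mathbb T_j:\Grad^j\vu\ge c\Big(\sum_j|\mathbb T_j|^2+|\ell^{k-1}\Grad^k\vu|^2\Big).
\]
Smooth solutions with bounded total dissipation, whose initial densities, momenta and energy densities converge in $L^1$ to $\vr_0$, $\vm_0$, $E_0$, are consistent and locally dissipative as $\ell\to0$. Indeed, when we test with $\psi\vu$, each new term with a derivative on $\psi$ is $O(\ell)$ by interpolation. Corollary \ref{C1} applies to such a family whenever it is stable.
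\end{Remark}

\section{Multipolar fluids}

We now prove convergence without a stability hypothesis. In this section
\begin{equation}\label{gam}
\gamma\ge\frac95,\quad a=\frac19\quad\mbox{if }N=3;\qquad\qquad \gamma>\frac32,\quad a=\frac13\quad\mbox{if }N=2 .
\end{equation}
In both cases $\gamma(1+a)\ge2$.

\subsection{The approximate problem}\label{S51}

Let $k\ge3$ and $0<\delta\le1$. Following \cite{NS} and \cite[Section 5.2]{FGSW}, we replace $\tS$ in \eqref{NS} by
\[
\mathbb T_\delta=\tS(\Grad\vu)+\delta\sum_{j=1}^{k-1}(-\Delta)^j\big[\mu_j(\Grad\vu+\Grad^t\vu)+\lambda_j\Div\vu\,\tI\big]+\mathbb N_\delta .
\]
We put $\kappa_0=\frac43\mu+\eta$ and $\kappa_j=2\mu_j+\lambda_j$, and assume $\kappa_{k-1}>0$. The remainder $\mathbb N_\delta$ is only required to tend to zero in $L^1(0,T;L^{3/2})$. It may be absent. Another example is $\delta|\mathbb D\vu|\mathbb D\vu$, with $\mathbb D\vu$ the symmetric gradient, for which the required convergence follows from its own dissipation.

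By a \emph{multipolar flow} we mean a pair $\vr_\delta\ge0$, $\vu_\delta\in L^2(0,T;W^{k,2}\cap W^{1,2}_0)$ with three properties. The continuity equation holds in $[0,T)\times R^N$ after extension by zero. The momentum equation holds for test functions in $C_c^\infty([0,T)\times\Omega)$. Finally, for a.a.\ $\tau$ and some $c_0>0$ independent of $\delta$,
\begin{equation}\label{EI}
\int_\Omega\Big[\frac12\vr_\delta|\vu_\delta|^2+P(\vr_\delta)\Big](\tau)+\int_0^\tau\!\!\int_\Omega\big[\tS(\Grad\vu_\delta):\Grad\vu_\delta+c_0\delta|\Grad^k\vu_\delta|^2\big]\le\int_\Omega E_{0,\delta},
\end{equation}
where $E_{0,\delta}$ is the initial energy density. If $\mu_j,\lambda_j\ge0$ and $\mu_{k-1}>0$, this is the usual energy inequality, both for natural and for clamped boundary conditions. See \cite{NNS} for the existence theory. We suppose that
\begin{equation}\label{data}
\vr_{0,\delta}\to\vr_0\ \mbox{in }L^\gamma,\qquad \vm_{0,\delta}\to\vm_0\ \mbox{in }L^1,\qquad \int_\Omega E_{0,\delta}\to\int_\Omega E_0 .
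\end{equation}

Since $\vu_\delta\in L^2(0,T;W^{1,\infty})$, the method of characteristics shows that $p_\delta=p(\vr_\delta)$ satisfies
\begin{equation}\label{peq}
\partial_tp_\delta+\Div(p_\delta\vu_\delta)+(\gamma-1)p_\delta\Div\vu_\delta=0 .
\end{equation}
We let $\delta\to0$ and pass to subsequences without comment. Then $\vu_\delta\rightharpoonup\vu$ in $L^2(0,T;W^{1,2}_0)$ and $\vr_\delta\to\vr$ in $C_{\rm weak}([0,T];L^\gamma)$. As in Section \ref{S21}, $\vm_\delta=\vr_\delta\vu_\delta\to\vr\vu$ in $C_{\rm weak}([0,T];L^\sigma)$ and $\vm_\delta\otimes\vu_\delta\rightharpoonup\vr\vu\otimes\vu$. Only the pressure remains to be identified.

\subsection{Patterns}

The relevant length $\ell$ is given by $\ell^{2k-2}=\delta$. For $\psi\in C_c^\infty(R^N)$ we write
\[
f^\psi(t,x)=\int\psi(y)f(t,x+\ell y)\D y .
\]
Extend $\Grad\vu_\delta$ to $R^N$ by an operator that is bounded on $L^2$ and on $W^{2,2}$. The \emph{pattern} at $(t,x)\in Q$ is $z_\delta(t,x)=(\pi_\delta,\tA_\delta)$, where
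\[
\pi_\delta=p_\delta(t,x+\ell y)\D y,\qquad \tA_\delta(y)=\Grad\vu_\delta(t,x+\ell y).
\]
It belongs to $X=\mathcal M^+(R^N)\times C(R^N;R^{N\times N})$. This is a Polish space for vague convergence of Radon measures and locally uniform convergence of functions. By \eqref{EI} and interpolation, for every $R$,
\begin{equation}\label{tight}
\mathop{\rm ess\,sup}_t\int_\Omega\pi_\delta(B_R)\D x+\int_Q\|\tA_\delta\|^2_{W^{2,2}(B_R)}\le c_R .
\end{equation}
As $W^{2,2}(B_R)$ is compactly embedded in $C(\overline{B_R})$, the family $z_\delta$ is tight. It therefore generates a Young measure $\Lambda_{t,x}$ on $X$. We denote its expectation by $\Ex$ and its variable by $(\pi,\tA)$, and we put $d={\rm tr}\,\tA$. If $F$ is continuous on $X$ and $F(z_\delta)$ is locally equi-integrable, then $F(z_\delta)\rightharpoonup\Ex F$.

For a.a.\ $(t,x)$, the measure $\Lambda_{t,x}$ is invariant under translations in $y$. Indeed, translating the pattern by $y$ amounts to replacing $x$ by $x+\ell y$, which does not affect weak limits. Moreover $\tA$ is almost surely a gradient, since this is a closed condition:
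\[
\tA=\Grad\vc v,\qquad \vc v(y)=\int_0^1\tA(sy)y\D s .
\]
Finally, by \eqref{tight},
\[
\Ex\,d(y)=\Div\vu,\qquad \mathcal G:=\Big(\Ex\sup_{B_1}|\tA|^2\Big)^{1/2}\in L^2(Q).
\]

On compact subsets of $\Omega$ and for small $\delta$, equation \eqref{peq} gives
\begin{equation}\label{K}
(\partial_t+\vu_\delta\cdot\Grad)p_\delta^\psi=\mathcal K_\psi(z_\delta),\qquad
\mathcal K_\psi(\pi,\tA)=\big\langle\pi,\ \Grad\psi\cdot\vc v-(\gamma-1)\psi d\big\rangle .
\end{equation}
The functional $\mathcal K_\psi$ is continuous on $X$. Call $\psi$ \emph{admissible} if $\psi=\chi^{20}$ with $0\le\chi\in C_c^\infty(B_R)$ for some $R$. The kernel $\omega$ is an example. For such $\psi$, H\"older's inequality gives
\begin{equation}\label{Kb}
|\mathcal K_\psi|\le c\,\langle\pi,\psi\rangle^{19/20}\,\pi(B_R)^{1/20}\sup_{B_R}|\tA| .
\end{equation}

\subsection{Estimate of the filtered pressure}

Let $\Omega_\ep=\{\dist(x,\partial\Omega)>\ep\}$. We use Bogovskii's right inverse $\mathcal B_\ep$ of the divergence on $\Omega_\ep$, see \cite[Theorem 10.11]{FN}. For $1<q<\infty$ it maps $L^q$ functions of zero mean to $W^{1,q}_0$, and $\|\mathcal B_\ep[\Div\vc g]\|_q\le c\|\vc g\|_q$ for compactly supported $\vc g$. The constants can be taken independent of small $\ep$. To see this, transfer the operator from $\Omega$ by the Piola transform of a diffeomorphism close to the identity in $C^2$.

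Put $b_\delta=(1+p_\delta^\omega)^a$, which is bounded in $L^\infty(0,T;L^{1/a})$. By \eqref{K}, \eqref{Kb}, \eqref{Hardy} and $a\ge1/20$,
\[
\partial_t(\zeta_\ep b_\delta)+\Div(\zeta_\ep b_\delta\vu_\delta)\quad\mbox{is bounded in } L^2(0,T;L^s),\quad \frac1s=a+\frac12,
\]
uniformly in $\ep$ and $\ell<\ep$. We test the momentum equation with
\[
\varphi=\Big(\mathcal B_\ep\Big[\zeta_\ep b_\delta-\frac1{|\Omega_\ep|}\int_{\Omega_\ep}\zeta_\ep b_\delta\Big]\Big)^\omega ,
\]
which is smooth and compactly supported in $x$.

Take $r=6$ if $N=3$ and $r$ large if $N=2$, so that $1/\gamma+2/r+a\le1$. Then $\varphi$ is bounded in $L^\infty(0,T;W^{1,1/a})\subset L^\infty(Q)$, and $\partial_t\varphi$ is bounded in $L^2(0,T;L^q)$ with $1/q=a+1/r$. This controls the integrals of $\vm_\delta\cdot\partial_t\varphi$, $\vm_\delta\otimes\vu_\delta:\Grad\varphi$ and $\mathbb N_\delta:\Grad\varphi$, as well as the terms at $t=0$ and $t=T$. In the linear viscous terms we move all Laplacians to $\varphi$ and use
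\[
\delta\|\Delta^j\Grad\varphi\|_2\le c\,\delta\ell^{-2j}\|b_\delta\|_2\le c .
\]
The pressure term equals $\int_Q\zeta_\ep p_\delta^\omega b_\delta+O(1)$. We conclude that
\begin{equation}\label{pest}
\limsup_{\delta\to0}\int_Q\zeta_\ep\,(p_\delta^\omega)^{1+a}\le c,\qquad\mbox{with $c$ independent of }\ep .
\end{equation}
Any $|\psi|$ is dominated by a finite sum of translates of $\omega$, so each $p_\delta^\psi$ is bounded in $L^{1+a}_{\rm loc}(Q)$. Let $\Pi$ be the limit of $p_\delta$ in $\mathcal D'(Q)$. Then
\begin{equation}\label{Pi}
\Pi\in L^{1+a}(Q),\qquad \Pi\ge\vr^\gamma,\qquad \Ex\langle\pi,\psi\rangle=\Pi\int\psi .
\end{equation}

\subsection{Effective viscous flux}

Let $\mathcal L=\kappa_0+\kappa_{k-1}(-\Delta_y)^{k-1}$. The next lemma says that the effective flux $\pi-\mathcal Ld$ is uncorrelated with the entire pressure pattern.

\begin{Lemma}\label{L3}
For a.a.\ $(t,x)$, the conditional expectation $\hat d=\Ex[\,d-\Div\vu\,|\,\pi\,]$ satisfies
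\begin{equation}\label{flux}
\langle\pi,\psi\rangle-\Pi\int\psi=\int\hat d\,\mathcal L\psi\D y\qquad\mbox{almost surely, for all }\psi\in C_c^\infty(R^N).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $\psi$, admissible kernels $\psi_1,\dots,\psi_m$, and $\beta\in C_c^1(R^m)$. Let $\phi\in C_c^\infty(Q)$, and let $\zeta\in C_c^\infty(\Omega)$ equal one on the spatial support of $\phi$. Put
\[
B_\delta=\zeta\,\beta(p_\delta^{\psi_1},\dots,p_\delta^{\psi_m}).
\]
By \eqref{tight}--\eqref{Kb}, the function $f_\delta=\partial_tB_\delta+\Div(B_\delta\vu_\delta)$ is bounded in $L^2(0,T;L^{20/11})$. Hence $B_\delta\to B$ in $C_{\rm weak}([0,T];L^q)$ for all finite $q$, and $f_\delta\rightharpoonup f=\partial_tB+\Div(B\vu)$. The difference $g_\delta=B_\delta-B$ satisfies
\begin{equation}\label{geq}
\partial_tg_\delta=-\Div(g_\delta\vu_\delta)-\Div\big(B(\vu_\delta-\vu)\big)+f_\delta-f ,
\end{equation}
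and $\Grad\Delta^{-1}g_\delta\to0$ uniformly on $Q$. Here $\Delta^{-1}$ is taken in $R^N$.

Filtering the momentum equation gives, on the support of $\phi$,
\[
\partial_t\vm_\delta^\psi+\Div(\vm_\delta^\psi\otimes\vu_\delta)+\Grad Y_\delta=\Div(\mathbb W_\delta+\mathbb G_\delta),
\]
where
\[
Y_\delta=p_\delta^\psi-\Big(\kappa_0+\delta\sum_{j=1}^{k-1}\kappa_j(-\Delta)^j\Big)\Div\vu_\delta^\psi,\qquad
\mathbb G_\delta=\vm_\delta^\psi\otimes\vu_\delta-(\vm_\delta\otimes\vu_\delta)^\psi+\mathbb N_\delta^\psi .
\]
The matrix $\mathbb W_\delta$ is antisymmetric and bounded in $L^2$. Translations of $\vu_\delta$ by $O(\ell)$ differ from $\vu_\delta$ by $o(1)$ in $L^2(0,T;L^r)$ for $r<6$. Since $\sigma>6/5$, it follows that $\mathbb G_\delta\to0$ in $L^1(0,T;L^q)$ for some $q>1$.

We test this equation with $\phi\Grad\Delta^{-1}g_\delta$. The terms with a derivative on $\phi$ tend to zero, and so does the term with $\mathbb G_\delta$. The remaining term with $\mathbb W_\delta$ vanishes by antisymmetry. Write $\vc V_\delta=\phi\vm_\delta^\psi$ and $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$. Using \eqref{geq}, we obtain
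\begin{align*}
-\int_Q\phi Y_\delta g_\delta={}&\int_Qu_\delta^j\big(V_\delta^i\mathcal R_{ij}g_\delta-g_\delta\mathcal R_{ij}V_\delta^i\big)
-\int_Q(u_\delta^j-u^j)B\,\mathcal R_{ij}V_\delta^i\\
&-\int_Q(f_\delta-f)\Delta^{-1}\Div\vc V_\delta+o(1).
\end{align*}
We claim that all three integrals tend to zero. Recall that $\vc V_\delta$ converges in $C_{\rm weak}([0,T];L^\sigma)$.

By \cite[Lemma 3.4]{FNP}, the expression $V\mathcal R_{ij}g-g\mathcal R_{ij}V$ is weakly sequentially continuous from $L^\sigma\times L^q$ to $L^s$ whenever $1/s=1/\sigma+1/q<1$. Choose $q$ so large that $s>6/5$. The bracket in the first integral then tends to zero in $W^{-1,2}(\Omega)$ for each $t$, and hence in $L^2(0,T;W^{-1,2})$. In the second integral, $B\mathcal R_{ij}V_\delta^i$ converges strongly in the same space. In the third, $\Delta^{-1}\Div\vc V_\delta$ converges strongly in $L^2(0,T;L^{20/9}(\Omega))$, because $W^{1,\sigma}$ is compactly embedded in $L^{20/9}$ under \eqref{gam}. This proves the claim.

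Since $\delta\ell^{-2j}\to0$ for $j<k-1$, we have shown that at a.a.\ $(t,x)$ the random variables
\[
\langle\pi,\psi\rangle-\int d\,\mathcal L\psi\D y\qquad\mbox{and}\qquad\beta\big(\langle\pi,\psi_1\rangle,\dots,\langle\pi,\psi_m\rangle\big)
\]
are uncorrelated. Let $\psi$, $\psi_i$ and $\beta$ run through countable dense families, for all $m$. The variables $\langle\pi,\psi_i\rangle$ generate the same $\sigma$-algebra as $\pi$. So the conditional expectation of the first variable given $\pi$ equals its mean, which is \eqref{flux}.
\end{proof}

\subsection{Sign of the work done by the patterns}

Fix a point $(t,x)$ at which the preceding statements hold. Jensen's inequality in \eqref{flux}, together with translation invariance, gives
\begin{equation}\label{var}
{\rm Var}\,\langle\pi,\psi\rangle\le c_\psi\,\mathcal G^2,\qquad\mbox{and hence}\qquad \Ex\,\pi(B_R)^2\le c_R(\Pi+\mathcal G)^2 .
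\end{equation}
In particular $\pi(B_R)\sup_{B_R}|\tA|$ has finite expectation. This justifies the computations below.

\begin{Lemma}\label{L4}
$\Ex\big[\mathcal K_\omega+\langle\pi,\omega\rangle d(0)\big]\le-(\gamma-1)\Pi\,\Div\vu$.
\end{Lemma}

\begin{proof}
The random field $\vc J(\xi)=\int\omega(y-\xi)(\vc v(\xi)-\vc v(y))\D\pi(y)$ is stationary. Therefore
\[
0=\Ex\,\Div\vc J(0)=\Ex\big[\langle\pi,\Grad\omega\cdot\vc v\rangle+\langle\pi,\omega\rangle d(0)\big].
\]
By \eqref{K} and \eqref{Pi}, it remains to show that $\Ex\langle\pi,\omega d'\rangle\ge0$, where $d'=d-\Div\vu$.

The field $\hat d$ is stationary and continuous in mean square. By Bochner's theorem, its covariance $C(y)=\Ex[\hat d(0)\hat d(y)]$ is the Fourier transform of a finite nonnegative measure. Let $\theta\in C_c^\infty(R^N)$ be a nonnegative even mollifier with nonnegative Fourier transform. Multiply \eqref{flux} by $d'(0)$ and take expectations. This gives
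\[
\Ex\big[\langle\pi,\theta\rangle d'(0)\big]=\int C\,\mathcal L\theta\D y\ge0,
\]
because the symbol of $\mathcal L$ is positive. Translating by $\xi$ and integrating against $\omega(\xi)\D\xi$, we get $\Ex\langle\pi,\theta*(\omega d')\rangle\ge0$. We conclude by letting $\theta$ tend to the Dirac mass.
\end{proof}

\subsection{Identification of the pressure}\label{S56}

Formally, Lemma \ref{L4} says that $\Pi$ is a subsolution of \eqref{peq}. Since $\Pi\,\Div\vu$ need not be integrable, we prove this in renormalized form.

Let $T_K$ be smooth, concave and nondecreasing, with $T_K(z)=z$ for $z\le K$ and $T_K$ constant for $z\ge3K$. By \eqref{K},
\[
\partial_tT_K(p_\delta^\omega)+\Div\big(T_K(p_\delta^\omega)\vu_\delta\big)=F_K(z_\delta),\qquad
F_K=T_K'(\langle\pi,\omega\rangle)\mathcal K_\omega+T_K(\langle\pi,\omega\rangle)d(0).
\]
The right-hand side is bounded in $L^{20/11}(Q)$ by \eqref{Kb}. Hence $\Pi_K=\Ex\,T_K(\langle\pi,\omega\rangle)$ satisfies
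\[
\partial_t\Pi_K+\Div(\Pi_K\vu)=\Ex F_K,\qquad \Pi_K(0)=T_K(\vr_0^\gamma),
\]
where the initial value comes from \eqref{data}. The function $\Pi_K$ is bounded, so this equation can be renormalized \cite{DL}. For $b\in C^1[0,\infty)$ with $b'=0$ on $[L,\infty)$, we get
\begin{equation}\label{PiK}
\partial_tb(\Pi_K)+\Div\big(b(\Pi_K)\vu\big)=b'(\Pi_K)\Ex F_K+\big(b(\Pi_K)-\Pi_Kb'(\Pi_K)\big)\Div\vu .
\end{equation}

We now let $K\to\infty$. We have $|F_K|\le c\,\pi(B_1)\sup_{B_1}|\tA|$ uniformly in $K$. So $\Ex F_K$ converges a.e.\ to the expectation in Lemma \ref{L4}, and $|\Ex F_K|\le c(\Pi+\mathcal G)\mathcal G$ by \eqref{var}.

We claim that $\Pi\le4L+c\,\mathcal G$ on $\{\Pi_K\le L\}$ as soon as $K>2L$. Indeed, suppose $\Pi^2>8c_\omega\mathcal G^2$. By \eqref{var} and Chebyshev's inequality, $\langle\pi,\omega\rangle\ge\Pi/2$ with probability at least $1/2$. Then $L\ge\Pi_K\ge\frac12\min(K,\Pi/2)$, which forces $\Pi\le4L$.

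Thus the right-hand side of \eqref{PiK} is dominated by $c_b(1+\mathcal G^2)\in L^1(Q)$. Lemma \ref{L4} yields
\[
\partial_tb(\Pi)+\Div\big(b(\Pi)\vu\big)\le\big(b(\Pi)-\gamma\Pi b'(\Pi)\big)\Div\vu,
\]
with the initial value $b(\vr_0^\gamma)$.

We integrate over $(0,\tau)\times\Omega$ by means of \eqref{Hardy}, take $b(\Pi)=T_M((\Pi+\ep)^{1/\gamma})$, and let $M\to\infty$. This is allowed because $\Pi^{1/\gamma}\in L^2(Q)$ by \eqref{Pi}. The coefficient of $\Div\vu$ becomes $\ep(\Pi+\ep)^{1/\gamma-1}\le\ep^{1/\gamma}$. Letting $\ep\to0$, we arrive at
\[
\int_\Omega\Pi^{1/\gamma}(\tau)\le\int_\Omega\vr_0=\int_\Omega\vr(\tau)\qquad\mbox{for a.a. }\tau .
\]
Since $\Pi^{1/\gamma}\ge\vr$, it follows that $\Pi=\vr^\gamma$. By uniform convexity, $\vr_\delta\to\vr$ in $L^\gamma_{\rm loc}(Q)$, and therefore in $L^1(Q)$. The energy inequality passes to the limit by lower semicontinuity, and $\vr\in L^2(Q)$ is a renormalized solution of the continuity equation by \cite{DL}. This proves the second main result.

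\begin{Theorem}\label{T2}
Let $N=3$ and $\gamma\ge9/5$, or $N=2$ and $\gamma>3/2$. Let $(\vr_\delta,\vu_\delta)$ be multipolar flows in the sense of Section \ref{S51}, with data satisfying \eqref{data}. Then every sequence $\delta\to0$ has a subsequence along which
\[
\vr_\delta\to\vr\ \mbox{ in }L^1(Q)\mbox{ and in }L^\gamma_{\rm loc}(Q),\qquad \vu_\delta\rightharpoonup\vu\ \mbox{ in }L^2(0,T;W^{1,2}_0(\Omega)).
\]
The limit is a renormalized weak solution of \eqref{NS} with the data $(\vr_0,\vm_0)$, and for a.a.\ $\tau$,
\[
\int_\Omega\Big[\frac12\vr|\vu|^2+P(\vr)\Big](\tau)+\int_0^\tau\!\!\int_\Omega\tS(\Grad\vu):\Grad\vu\le\int_\Omega E_0 .
\]
\end{Theorem}

\section{Measure-valued solutions that do not reduce}

We finally show that Theorem \ref{T1} has no counterpart for the solutions of \cite[Definition 2.1]{FGSW}. In that definition the energy inequality is integrated over $\Omega$ and contains a defect $\mathcal D(t)\ge0$ that depends on time only. The averaged continuity and momentum equations hold up to the divergences of measures $r^C$ and $r^M$. It suffices that their total variations be at most $\xi(t)\mathcal D(t)$ for some $\xi\in L^1(0,T)$. The definition also includes a Poincar\'e inequality, which is trivially satisfied when the velocity marginal is a Dirac mass.

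\begin{Theorem}\label{T3}
For suitable Dirac data of finite energy with $\vr_0=1$, there is a dissipative measure-valued solution in the sense of \cite{FGSW} with the following properties. Its density component is supported in $[1/2,3/2]$, its mean energy density belongs to $L^{4/3}(Q)$, and $\nu_{t,x}$ is not a Dirac mass at any point of $Q$.
\end{Theorem}

\begin{proof}
We may assume $0\in\Omega$. Let $\phi\in C_c^\infty(\Omega\cap B_1)$ be radial and equal to one near the origin. Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For a large constant $K$, put
\[
\vu_0=\phi(x)\,|x|^{-(N+1)/2}(x_1\vc e_2-x_2\vc e_1),\qquad \vu(t,x)=\chi(|x|/\lambda)\,\vu_0(x),\qquad \lambda=K\sqrt t .
\]
These fields are solenoidal, and $\vu_0\in L^{8/3}\cap W^{1,1}$. We have $\|\vu_0\|_2^2-\|\vu(t)\|_2^2\ge c\min(\lambda,1)$. Moreover $\|\Grad\vu(t)\|_2^2\le C/\lambda$, and $\vu(t)=0$ for $\lambda\ge1$. Hence $\int_0^t\|\Grad\vu\|_2^2\le CK^{-2}\min(\lambda,1)$. For $K$ large it follows that
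\[
2\mathcal D(t):=\frac12\|\vu_0\|_2^2-\frac12\|\vu(t)\|_2^2-\int_0^t\!\!\int_\Omega\tS(\Grad\vu):\Grad\vu\ \ge\ c\sqrt t\qquad\mbox{on }(0,T).
\]
Define
\[
\nu_{t,x}=\tfrac12\big(\delta_{1-\ep t}+\delta_{1+\ep t}\big)\otimes\delta_{\vu(t,x)} .
\]
For small $\ep>0$ the increase of the internal energy is at most $\mathcal D(t)$, so the energy inequality holds with the defect $\mathcal D$. The continuity equation holds with $r^C=0$. The mean pressure is constant in space, so the momentum equation holds with
\[
r^M=\tS(\Grad\vu)-\vu\otimes\vu-\Big(\int_{-\infty}^{x_1}\partial_t\vu\D x_1\Big)\otimes\vc e_1 .
\]
Since $\|\partial_t\vu\|_1\le C\lambda^{(N+1)/2}/t$, we obtain
\[
\|r^M(t)\|_{L^1(\Omega)}\le Ct^{-1/4}\le Ct^{-3/4}\mathcal D(t).
\]
Thus we may take $\xi(t)=Ct^{-3/4}$, which is integrable.
\end{proof}

\end{document}
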